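\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the phase transition in multi-type binomial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang, Koch, and Pach\'on on the $2$-type binomial random graph in the weakly supercritical regime, under its original hypotheses. The theorem says that at distance $\eps\to0$ above the critical point, with probability $1-o(1)$, the largest component contains a $(2+o(1))\eps$ fraction of the vertices of each type, and every other component an $o(\eps)$ fraction.

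A supermartingale produces a component of the required size, and Jensen's inequality shows that this leaves no room for a second one. The proof uses no branching processes, second moments, or sprinkling, and it extends to any fixed number of types.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a random graph acquires a component of linear size when its average degree passes $1$. The first stage in the growth of this component was described by Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc}. If $\eps\to0$ and $\eps^3n\to\infty$, then with probability tending to one (\emph{whp}) the binomial random graph $G(n,(1+\eps)/n)$ has one component of size $(2+o(1))\eps n$, and its other components have size $o(\eps n)$.

This result now has several short proofs. Nachmias and Peres~\cite{NP} and Bollob\'as and Riordan~\cite{BRwalk} applied martingales to an exploration process, and Bollob\'as and Riordan~\cite{BRbranch} gave a proof by branching processes. For constant $\eps$, Krivelevich and Sudakov~\cite{KS} obtained the size up to a constant factor by depth-first search.

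For graphs whose vertices have different types, the phase transition at a constant distance from the critical point is covered by the theory of Bollob\'as, Janson, and Riordan~\cite{BJR}. Kang, Koch, and Pach\'on~\cite{KKP} treated two types in the \emph{weakly} supercritical regime, where this distance tends to zero. Their theorem allows one type to be much rarer than the other, and it allows very few edges between the types. Their proof follows~\cite{BRbranch}. It estimates the survival probability, the dual, and the width of a $2$-type branching process, couples the process with the graph from both sides, bounds a second moment, and merges the large components by sprinkling.

In this paper we prove their theorem (Theorem~\ref{main}) without any of these steps. We remove the components one after another and record what fraction of each type has been removed. A one-sided martingale estimate shows that these fractions are always either both $o(\eps)$ or both at least $(2-o(1))\eps$. They start at $0$ and end at $1$, so a single component must carry both of them across the gap. A first moment bound then finishes the proof.

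The only results we assume are the inequalities of Markov and Jensen and the maximal inequality for non-negative supermartingales. One more paragraph gives the theorem for $k$ types (Theorem~\ref{ktypes}), an extension that was anticipated but not proved in~\cite[Section~8]{KKP}.

\section{Model and main results}

We begin with the model and the statements. We then outline the proof and describe where its ingredients come from.

\subsection{Multi-type binomial random graphs}

Fix an integer $k\ge1$. Let $\mathbf n=(n_1,\dots,n_k)$ with $n_1\ge\dots\ge n_k\ge1$, and let $P=(p_{i,j})\in[0,1]^{k\times k}$ be symmetric. The vertex set of $G_k(\mathbf n,P)$ is a disjoint union $V_1\cup\dots\cup V_k$, where $V_i$ consists of the $n_i$ vertices of \emph{type} $i$. Two distinct vertices of types $i$ and $j$ are adjacent with probability $p_{i,j}$, independently for all pairs. We put
\[
n=n_1+\dots+n_k\qquad\text{and}\qquad \mu_{i,j}=p_{i,j}n_j .
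\]
We write $G$ for the random graph, $\C_v$ for the component of a vertex $v$, and $\mathcal L_r$ for the $r$-th largest component, which is empty if $G$ has fewer than $r$ components. Components are identified with their vertex sets.

All parameters other than $k$ may depend on $\mathbf n$. Limits are taken as $n_k\to\infty$, and in asymptotic arguments we assume that $n_k$ is large enough. For a random variable $X$, ``whp $X=o(f)$'' means that whp $|X|\le\gamma f$ for some deterministic $\gamma\to0$.

\subsection{Main results}

Our aim is to prove the following result, which is Theorem~2.1 of~\cite{KKP}.

\begin{theorem}[Kang, Koch, and Pach\'on]\label{main}
Let $k=2$ and $0<\eps=o(1)$. Suppose that
\begin{equation}\label{window}
\omega:=\eps^3n_2\min\{1,\eps^{-1}\mu_{2,1}\}\to\infty
\end{equation}
and that
\begin{equation}\label{rows}
\sum_j\mu_{i,j}=1+\eps+o(\eps)\quad\text{for every type }i.
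\end{equation}
Then whp, for every type $i$ and all $r\ge2$,
\begin{equation}\label{conclusion}
|\mathcal L_1\cap V_i|=(2+o(1))\eps n_i\qquad\text{and}\qquad|\mathcal L_r\cap V_i|=o(\eps n_i).
\end{equation}
In particular, whp $|\mathcal L_1|=(2+o(1))\eps n$ and $|\mathcal L_r|=o(\eps n)$ for all $r\ge2$.
\end{theorem}

\begin{remark}
Since $n_1\ge n_2$ and $n_1\mu_{1,2}=n_2\mu_{2,1}$, Condition~\eqref{window} gives
\begin{equation}\label{twobounds}
\eps^3n_i\ge\omega\qquad\text{and}\qquad\eps^2n_i\mu_{i,j}\ge\omega\qquad\text{whenever }\{i,j\}=\{1,2\}.
\end{equation}
This is the form in which we use it.
\end{remark}

For more types, the second bound in~\eqref{twobounds} becomes a condition on the expected number of edges across each partition of the types.

\begin{theorem}\label{ktypes}
Let $k\ge1$ be fixed and $0<\eps=o(1)$. Suppose that~\eqref{rows} holds, that $\eps^3n_k\to\infty$, and that
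\begin{equation}\label{cuts}
\eps^2\sum_{i\in I,\,j\notin I}n_i\mu_{i,j}\to\infty\qquad\text{for every }\emptyset\ne I\subsetneq\{1,\dots,k\}.
\end{equation}
Then whp~\eqref{conclusion} holds for every type $i$ and all $r\ge2$.
\end{theorem}

\subsection{Proof sketch of Theorem~\ref{main}}

Suppose that the components explored so far contain a fraction $x_j$ of $V_j$ for each $j$. The remaining vertices have no edge to any of them, which suggests that $1-x_i$ cannot be much larger than $\exp(-\sum_j\mu_{i,j}x_j)$. Lemma~\ref{explore} proves this for all times at once. By~\eqref{rows}, and up to small errors, the inequality reads
\[
x_i(\eps-x_i/2)+\mu_{i,j}(x_j-x_i)\le0,\qquad\{i,j\}=\{1,2\}.
\]
We apply it to the \emph{smaller} coordinate $x_i$. If $x_i$ is below $2\eps$, then both terms are non-negative, so both are negligible. The two bounds in~\eqref{twobounds} then give $x_i=o(\eps)$ and $x_j-x_i=o(\eps)$, respectively. This is the gap that one component has to cross (Lemma~\ref{lower}).

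In the other direction, Lemma~\ref{upper} shows that a vertex lies in a large component with probability at most $(2+o(1))\eps$. The component already found accounts for almost all of this probability, so Markov's inequality gives both its size and its uniqueness.

\subsection{Related work}

The exploration process goes back to Martin-L\"of~\cite{ML} and Karp~\cite{Karp}. The idea of finding a large component as a long period in which no component is completed appears in~\cite{NP,BRwalk,KS}. The supermartingale in Lemma~\ref{explore} is a version of the martingales of Picard and Lef\`evre~\cite{PL} for Reed--Frost epidemics, which are related to Ball's Wald identity~\cite{Ball}. R\'ath~\cite{Rath} proved the corresponding identity for the component of a single vertex, also with several types. He used it to derive the central limit theorem for the giant component of $G(n,p)$ at a constant distance from the critical point.

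Clancy, Konarovskyi, and Limic~\cite{CKL} represent the components of a multi-type graph as the jumps of a vector-valued process. From this representation and the law of large numbers in~\cite{BJR}, Clancy~\cite{Clancy} obtains a central limit theorem, again at a constant distance from the critical point. The random marks in Lemma~\ref{upper} are the ghost field of percolation theory; see~\cite{AB} and, for finite graphs,~\cite{BCHSS}.

Thus the tools are known. Our contribution is to use the supermartingale as a one-sided bound along the whole exploration and to evaluate it at the smallest coordinate. In contrast to~\cite{NP}, we need no estimate for the number of active vertices or of completed components. In contrast to~\cite{BRbranch,KKP}, the lower bound yields a single component, so nothing has to be merged.

\section{Exploration process and random marks}

This section contains the two probabilistic estimates. Neither depends on the other.

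\subsection{A supermartingale}

Fix an order of the vertices, and list the components of $G$ as $C_1,\dots,C_q$ in the order of their first vertices. For $0\le s\le q$, the $s$-th \emph{checkpoint} is the vector $\mathbf x=(x_1,\dots,x_k)$ given by
\[
x_i=\frac{|(C_1\cup\dots\cup C_s)\cap V_i|}{n_i}.
\]
We use the maximal inequality in the following form: if $Z_0,\dots,Z_n$ is a non-negative supermartingale with $Z_0=1$, then $\Prob(\max_tZ_t\ge K)\le1/K$ for all $K>0$. It is Markov's inequality for the process stopped on reaching $[K,\infty)$.

\begin{lemma}\label{explore}
Let $\mathbf n$ and $P$ be arbitrary. Fix a type $i$, an integer $1\le m<n_i$, and a real number $a>0$. With probability at least $1-e^{-a}$, every checkpoint $\mathbf x$ with $x_i<1-m/n_i$ satisfies
\begin{equation}\label{basic}
\sum_j\mu_{i,j}x_j\le-\log\Big(1-\frac{x_i}{1-m/n_i}\Big)+\frac am .
\end{equation}
\end{lemma}

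\begin{proof}
Initially all vertices are \emph{unseen}. In step $t=1,\dots,n$, let $v_t$ be the first \emph{active} vertex, or the first unseen vertex if none is active. Declare $v_t$ \emph{explored}, reveal its edges to the unseen vertices, and make its unseen neighbours active. No pair is tested twice, and the components are explored in the order $C_1,\dots,C_q$.

After $t$ steps, let $U_t$ be the number of unseen vertices of type $i$, and let $X_{t,j}$ be the number of explored vertices of type $j$. Put
\[
Z_t=\binom{n_i}{m}^{-1}\binom{U_t}{m}\exp\Big(m\sum_jp_{i,j}X_{t,j}\Big).
\]
Condition on the first $t-1$ steps. They determine $v_t$; let $j$ be its type. Step $t$ multiplies the exponential factor by $e^{mp_{i,j}}$. A given set of $m$ unseen vertices of type $i$ remains entirely unseen with probability $0$ if it contains $v_t$, and with probability $(1-p_{i,j})^m\le e^{-mp_{i,j}}$ otherwise. Summing over these sets shows that $(Z_t)$ is a supermartingale. As $Z_0=1$, with probability at least $1-e^{-a}$ we have $Z_t\le e^a$ for all $t$.

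Let $\mathbf x$ be the $s$-th checkpoint and let $t=|C_1\cup\dots\cup C_s|$. No vertex is active after step $t$, so $X_{t,j}=x_jn_j$ and $U_t=n_i-x_in_i$. If $x_i<1-m/n_i$, then
\[
\binom{n_i}{m}^{-1}\binom{U_t}{m}=\prod_{l=0}^{m-1}\Big(1-\frac{x_in_i}{n_i-l}\Big)\ge\Big(1-\frac{x_i}{1-m/n_i}\Big)^m ,
\]
and taking logarithms in $Z_t\le e^a$ gives~\eqref{basic}.
\end{proof}

\subsection{Probability of lying in a large component}

Call a component \emph{large} if it has at least $\ell:=n_k^{2/3}$ vertices. Note that $\ell=o(\eps n_k)$ when $\eps^3n_k\to\infty$.

\begin{lemma}\label{upper}
Suppose that $\eps\to0$, $\eps^3n_k\to\infty$, and~\eqref{rows} holds. Then
\[
\max_v\Prob(\C_v\text{ is large})\le(2+o(1))\eps .
\]
\end{lemma}

\begin{proof}
Let $h=\eps n_k^{-1/3}$, so that $h=o(\eps^2)$ and $h\ell\to\infty$. Mark each vertex with probability $1-e^{-h}$, independently of the other vertices and of $G$. Let
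\[
\rho=\max_v\Prob(\C_v\text{ contains a marked vertex}).
\]
For every $v$ we have $\rho\ge(1-e^{-h\ell})\Prob(\C_v\text{ is large})$, so it suffices to show that $\rho\le(2+o(1))\eps$.

Let $v$ attain the maximum and let $i$ be its type. Let $R$ be the set of vertices of $G-v$ whose component in $G-v$ contains a marked vertex. Then $\E|R\cap V_j|\le\rho n_j$ for every $j$. The component $\C_v$ contains no marked vertex exactly when $v$ is unmarked and has no neighbour in $R$. The mark of $v$, the edges at $v$, and the set $R$ are independent, so Jensen's inequality gives
\[
1-\rho=e^{-h}\,\E\prod_j(1-p_{i,j})^{|R\cap V_j|}\ge e^{-h}\prod_j(1-p_{i,j})^{\rho n_j}.
\]
By~\eqref{rows} we have $p_{i,j}\le2/n_k=o(\eps)$, and hence $-\sum_jn_j\log(1-p_{i,j})=1+\eps+o(\eps)$. Therefore
\[
\rho+\rho^2/2\le-\log(1-\rho)\le h+(1+\eps+o(\eps))\rho .
\]
This says that $(\rho/\eps)^2\le(2+o(1))\rho/\eps+o(1)$, and so $\rho\le(2+o(1))\eps$.
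\end{proof}

\section{Largest component: proof of Theorem~\ref{main}}

In this section we assume the hypotheses of Theorem~\ref{main}. Choose $\delta>0$ tending to zero so slowly that
\begin{equation}\label{delta}
\delta^4\omega\ge1,\qquad\eps=o(\delta),\qquad\sum_j\mu_{i,j}=1+\eps+o(\delta\eps)\quad\text{for every }i.
\end{equation}

\begin{lemma}\label{lower}
Whp some component $\C^*$ satisfies $|\C^*\cap V_i|\ge(2-8\delta)\eps n_i$ for both types $i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{explore} to each type $i$, with $a=1/\delta$ and $m=\lceil\delta\eps n_i\rceil$. Whp its conclusion holds for every type, and we assume that it does. The rest of the argument is deterministic.

Since $\delta\eps n_i\ge\delta\omega\to\infty$, we have $m/n_i=\delta\eps+o(\delta\eps)$. Consider a checkpoint $\mathbf x$ and a type $i$ with $x_i\le(2-6\delta)\eps$. From $-\log(1-z)=z(1+z/2+O(z^2))$ and $\eps^2=o(\delta\eps)$ we get, uniformly in $\mathbf x$,
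\begin{align*}
-\log\Big(1-\frac{x_i}{1-m/n_i}\Big)&=x_i\big(1+\delta\eps+x_i/2+o(\delta\eps)\big)\\
&\le x_i\big(1+\eps-2\delta\eps+o(\delta\eps)\big)
\le x_i\Big(\sum_j\mu_{i,j}-\delta\eps\Big),
\end{align*}
where the last step uses~\eqref{delta}. Substituting into~\eqref{basic} yields
\begin{equation}\label{key}
\delta\eps x_i+\sum_{j\ne i}\mu_{i,j}(x_j-x_i)\le\frac1{\delta^2\eps n_i}\qquad\text{whenever }x_i\le(2-6\delta)\eps .
\end{equation}

Call a checkpoint \emph{low} if its smallest coordinate is at most $(2-6\delta)\eps$. Let $\mathbf x$ be low, with $x_i\le x_j$ and $\{i,j\}=\{1,2\}$. Both terms on the left of~\eqref{key} are then non-negative, so each is at most the right-hand side. By~\eqref{twobounds} and~\eqref{delta},
\[
x_i\le\frac1{\delta^3\eps^2n_i}\le\frac{\eps}{\delta^3\omega}\le\delta\eps
\qquad\text{and}\qquad
x_j-x_i\le\frac1{\delta^2\eps n_i\mu_{i,j}}\le\frac{\eps}{\delta^2\omega}\le\delta\eps .
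\]
Thus both coordinates of a low checkpoint are at most $2\delta\eps$.

The first checkpoint $(0,0)$ is low and the last checkpoint $(1,1)$ is not. Hence some component $\C^*$ leads from a low checkpoint to one that is not low. It raises each coordinate from at most $2\delta\eps$ to more than $(2-6\delta)\eps$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal A$ be the event in Lemma~\ref{lower}, let $b_i=(2-8\delta)\eps n_i$, and let $N_i$ be the number of vertices of type $i$ in large components. On $\mathcal A$ the component $\C^*$ is large, since $\ell=o(\eps n_i)$. So $D_i:=(N_i-b_i)\mathbf 1_{\mathcal A}$ is non-negative, and by Lemmas~\ref{upper} and~\ref{lower},
\[
\E D_i\le(2+o(1))\eps n_i-b_i\Prob(\mathcal A)=o(\eps n_i).
\]
By Markov's inequality, whp $\mathcal A$ holds and $D_i=o(\eps n_i)$ for each $i$. In that case
\[
b_i\le|\C^*\cap V_i|\le b_i+D_i=(2+o(1))\eps n_i .
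\]
Any other component has at most $D_i$ vertices of type $i$ if it is large, and fewer than $\ell$ if it is not. Both bounds are $o(\eps n_i)$. Hence $\C^*=\mathcal L_1$, and~\eqref{conclusion} holds for all $r\ge2$ simultaneously.
\end{proof}

\section{Any number of types: proof of Theorem~\ref{ktypes}}

Lemmas~\ref{explore} and~\ref{upper} were proved for every $k$, so only the analysis of low checkpoints needs to change.

\begin{proof}[Proof of Theorem~\ref{ktypes}]
Let $\omega$ be the minimum of $\eps^3n_k$ and the quantities in~\eqref{cuts}, and choose $\delta$ as in~\eqref{delta}. The derivation of~\eqref{key} is unchanged, so whp~\eqref{key} holds for all checkpoints and all types. Assume that it does, and let $\mathbf x$ be a low checkpoint with coordinates $x_{(1)}\le\dots\le x_{(k)}$ in increasing order. We show by induction that $x_{(s)}\le s\delta\eps$.

For the smallest coordinate the sum in~\eqref{key} is non-negative, so $x_{(1)}\le\delta\eps$ as before. Suppose that $x_{(s)}\le s\delta\eps$ for some $s<k$, and let $I$ be the set of types of the $s$ smallest coordinates. Then~\eqref{key} applies to every $i\in I$. Multiply it by $n_i$, discard its first term, and sum over $i\in I$. The terms with $j\in I$ cancel because $n_i\mu_{i,j}=n_j\mu_{j,i}$, and therefore
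\[
\frac{\omega}{\eps^2}\big(x_{(s+1)}-x_{(s)}\big)\le\sum_{i\in I,\,j\notin I}n_i\mu_{i,j}(x_j-x_i)\le\frac{k}{\delta^2\eps}.
\]
So $x_{(s+1)}-x_{(s)}\le k\delta^2\eps\le\delta\eps$, which completes the induction.

A component leading from a low checkpoint to one that is not low thus contains at least $b_i:=(2-(k+6)\delta)\eps n_i$ vertices of each type $i$. With these $b_i$, the proof of Theorem~\ref{main} applies word for word.
\end{proof}

\section{Discussion}

For $k=1$, Condition~\eqref{cuts} is empty and Theorem~\ref{ktypes} is the result of Bollob\'as and {\L}uczak quoted in the introduction. In that case the sum in~\eqref{key} disappears. The only extra work for two types is the bound on $x_j-x_i$ in Lemma~\ref{lower}, which is also the only use of the hypothesis on $\mu_{2,1}$.

The weakly subcritical counterpart~\cite[Theorem~2.2]{KKP} needs no branching process either, as it follows from the standard count of paths. Suppose that the sums in~\eqref{rows} equal $1-\eps+o(\eps)$ and that $\eps^3n\to\infty$. The expected number of paths of length $l$ starting at a given vertex is then at most $(1-\eps/2)^l$. Hence $\E(|\mathcal L_1|^2)\le\sum_v\E|\C_v|\le2n/\eps=o(n^{4/3})$, and whp $|\mathcal L_1|=o(n^{2/3})$.

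Our argument does not determine the fluctuations of $|\mathcal L_1|$ or the order of $|\mathcal L_2|$. For the balanced bipartite graph, Do, Erde, Kang, and Missethan~\cite{DEKM} give sharper estimates for both sizes. We have also kept the assumption of asymptotically equal row sums. Lemma~\ref{explore} holds without it, and it may therefore be useful for the question about general expectation matrices raised in~\cite[Section~8]{KKP}.

\end{document}
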